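# Jack measures with at most $d$ rows and Gaussian $\beta$-ensembles, uniformly in $d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that a Jack-distributed partition of $n$ with at most $d$ rows converges, for fixed $d$, to the traceless Gaussian $\beta$-ensemble. We show that for the longest rows this holds uniformly in $d$, with an explicit centering and scale, for every $\beta>0$. In particular the limit is the Airy$_\beta$ process whenever $d\to\infty$. For all $d$ rows jointly, we prove convergence in total variation when $d=o(n^{1/4})$, and we compute the nonzero limiting distance when $d\asymp n^{1/4}$.

## 1. Introduction

Fix $\alpha>0$ and put $\theta=1/\alpha$, $\beta=2\theta$. Let $M_{n,d}$ be the Jack measure conditioned to have at most $d$ rows. It gives a partition $\lambda=(\lambda_1,\dots,\lambda_d)$ of $n$ a probability proportional to
$$\prod_{(i,j)\in\lambda}\big[(\alpha(\lambda_i-j)+\lambda_j'-i+1)(\alpha(\lambda_i-j)+\lambda'_j-i+\alpha)\big]^{-1}.$$
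The traceless Gaussian $\beta$-ensemble $\nu_d$ is the law on $\{x_1>\dots>x_d,\ \sum x_i=0\}$ with density proportional to $e^{-\beta|x|^2/2}\prod_{i<j}(x_i-x_j)^\beta$. It is the usual ensemble minus its mean, which is $O_P(d^{-1/2})$. So by Ramírez, Rider and Virág [RRV], for fixed $r$ and $d\to\infty$,
$$\big(\sqrt2\,d^{1/6}(x_i-\sqrt{2d})\big)_{i\le r}\Rightarrow(\mathfrak a_i)_{i\le r},\tag{1.1}$$
where $\mathfrak a_1>\mathfrak a_2>\cdots$ is the Airy$_\beta$ point process.

### Previous results

The fluctuations of the rows under $M_{n,d}$ were known at the two ends of the range of $d$.

* **Fixed $d$.** The vector $(\sqrt{\alpha d/n}\,(\lambda_i-n/d))_{i\le d}$ converges weakly to $\nu_d$. This is due to Śniady [S] for $\alpha=1$ and Matsumoto [M] for all $\alpha$.
* **No constraint ($d\ge n$).** The longest rows converge to Airy$_\beta$. See [BDJ, BOO, J2, O] for $\beta=2$, [BR] for the first row at $\beta=1,4$, and Guionnet and Huang [GH, Theorem 6.3] for all $\beta\ge1$.

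The general theorem of [GH] treats discrete $\beta$-ensembles with $\beta\ge1$, particle density of order one, and no constraint on $|\lambda|$. Xu [X] proved convergence of edge moments of certain Jack processes for all $\beta>0$, and identified the limit with Airy$_\beta$ for $\beta\ge1$. Huang, Xu and Xu [HXX] obtained Airy$_\beta$ limits for all $\beta>0$ for ensembles generated by certain Markov transitions. To my knowledge, these results do not cover $M_{n,d}$ with $1\ll d<2\sqrt{\alpha n}$, nor the unconstrained measure with $\beta<1$. For $\alpha=1$, Bornemann [B] observed the scale $d\asymp n^{1/4}$ in Regev's enumeration formula.

### New results

Define
$$t=\begin{cases}n/d+\theta d/4,&\theta d^2\le4n,\\ \sqrt{\theta n},&\theta d^2>4n,\end{cases}\qquad k=(t-\theta d/2)_+,$$
so that $\theta n=t^2-k^2$. Let $E>E_-$ be the roots of $z^2-(\theta d+2t)z+k^2$. They are $(\sqrt t\pm\sqrt{\theta d/2})^2$ in the first case, and $\theta d+2t$ and $0$ in the second. Put
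$$c_{n,d}=E-\theta d,\qquad \sigma=\sigma_{n,d}=\Big(\frac{\theta^2tE}{E-E_-}\Big)^{1/3}.$$
For $\theta d^2\le4n$ this gives
$$c_{n,d}=\frac nd+\sqrt{2\theta n+\frac{\theta^2d^2}2}-\frac{\theta d}4 .$$
For larger $d$ it gives $c_{n,d}=2\sqrt{\theta n}$ and $\sigma=\theta^{5/6}n^{1/6}$.

**Theorem 1.** *Fix $\alpha>0$ and $r\ge1$. For every sequence $d=d(n)\to\infty$, under $M_{n,d}$,*
$$\Big(\frac{\lambda_i-c_{n,d}}{\sigma_{n,d}}\Big)_{i\le r}\Rightarrow(\mathfrak a_i)_{i\le r}.\tag{1.2}$$
*Moreover, the Lévy–Prokhorov distance between the laws of the left sides of (1.1) and (1.2) tends to $0$ as $n\to\infty$, uniformly over all $d\ge\max(r,2)$.*

The case of fixed $d=r$ is Matsumoto's theorem. The case $d=n$ extends [GH, Theorem 6.3] to all $\beta>0$.

For $\alpha=1$, the RSK correspondence gives the following consequence. In a uniform permutation of $n$ letters with no decreasing subsequence of length $d+1$, the longest increasing subsequence has GUE Tracy–Widom fluctuations whenever $d\to\infty$, at any rate. The cases $\alpha=2,\frac12$ give the analogous results for fixed-point-free involutions, by [M, Lemma 3.2].

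The second theorem concerns all rows at once. Put
$$\ell_i=\lambda_i+\theta(d-i),\qquad m=\frac1d\sum_i\ell_i=\frac nd+\frac{\theta(d-1)}2 .$$
To compare a lattice law with a density, we spread each atom over a lattice cell. Let $U_1,\dots,U_{d-1}$ be independent and uniform on $[-\frac12,\frac12)$, let $U_0=U_d=0$, and set
$$\tilde x_i=\frac{\ell_i-m+U_i-U_{i-1}}{\sqrt{\theta m}}.$$

**Theorem 2.** *Fix $\alpha>0$. If $d\ge2$ and $d^2/\sqrt n\to\gamma\in[0,\infty)$, then*
$$d_{TV}\big(\mathrm{Law}(\tilde x),\nu_d\big)\to\operatorname{erf}\Big(\frac{\beta\gamma}{16\sqrt3}\Big).$$

Thus the distance tends to zero for $d=o(n^{1/4})$, and this range cannot be enlarged to $d\le\epsilon n^{1/4}$ for any $\epsilon>0$. Rácz and Richey [RR] found a transition of the same form between Wishart and GOE matrices.

### Method

We first prove Theorem 2, which gives (1.2) for $d=\lceil n^{1/5}\rceil$. We then show that the edge statistics do not depend on $d$.

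The local law uses the Nekrasov equations of [BGG]. We write them as a Stein identity (compare [C]) and estimate high moments as in [BMP]. Following [BEY, GH], we then condition on all but the top particles. The conditional laws are compared by stochastic monotonicity, in the spirit of [AH]. This step works for every $\beta>0$.

Constants may depend on $\theta$ and other fixed parameters, but not on $n$ or $d$.

## 2. Preliminaries

Note that $\ell_i-\ell_{i+1}\ge\theta$ and $\ell_d\ge0$. By [M, Lemma 4.1], $M_{n,d}(\lambda)\propto I(\lambda)\prod_iv(\ell_i)$, where
$$I(\lambda)=\prod_{i<j}W(\ell_i-\ell_j),\qquad W(u)=\frac{u\,\Gamma(u+\theta)}{\Gamma(u+1-\theta)},\qquad v(u)=\frac1{\Gamma(u+1)\Gamma(u+\theta)}.$$
Stirling's series gives, for $u\ge\theta$,
$$W(u)=u^\beta e^{O(u^{-2})},\qquad W(u)\le(u+C_1)^\beta.\tag{2.1}$$
The ratio $W(u+1)/W(u)=(1+\frac\theta u)/(1-\frac\theta{u+1})$ is decreasing, so $W$ is log-concave along unit steps.

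Put $p_i^\pm=\prod_{j\ne i}(1\pm\theta/(\ell_i-\ell_j))\ge0$. Then $p_i^+=0$ unless $\lambda+e_i$ is a partition, and $\ell_ip_i^-=0$ unless $\lambda-e_i$ is a partition. The formula for the ratio gives
$$I(\lambda)p_i^+(\lambda)=I(\lambda+e_i)p_i^-(\lambda+e_i).\tag{2.2}$$
Expanding $\prod_i(1\pm\frac\theta{z-\ell_i})=1\pm\theta\sum_i\frac{p_i^\pm}{z-\ell_i}$ at infinity gives
$$\sum p_i^\pm=d,\qquad\sum\ell_ip_i^-=|\lambda|,\qquad\sum\ell_ip_i^+=|\lambda|+\theta d(d-1).\tag{2.3}$$

We use the following case of the Holley–Preston inequality [H, P].

**(H)** *Let $\Phi$ be a product of log-concave functions of the differences $x_i-x_j$, on $\mathbb Z^N$ or $\mathbb R^N$. Suppose each $g_i'/g_i$ is nondecreasing, in the sense that $g_i(a)g_i'(b)\le g_i(b)g_i'(a)$ for $a>b$. Then the law proportional to $\Phi\prod g_i(x_i)$ is stochastically dominated by the law proportional to $\Phi\prod g'_i(x_i)$.*

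We also use standard facts about $\nu_d$. As $d\to\infty$,
$$d^{-3}\sum x_i^4\to\tfrac12\ \text{ in probability},\qquad d^{-3/2}\sum x_i^3\Rightarrow N\big(0,\tfrac3{4\beta}\big).\tag{2.4}$$
These follow from the law of large numbers and central limit theorem for polynomial statistics of the usual ensemble $\hat x$ [J1, DE]. Indeed $\sum x_i^3=\frac14(2d)^{3/2}\big(\sum T_3(\hat x_i/\sqrt{2d})+o_P(1)\big)$, and this Chebyshev statistic has limiting variance $3/(2\beta)$.

Finally, $\nu_d$ is uniformly log-concave. So $1$-Lipschitz functions have Gaussian tails about their median, uniformly in $d$.

## 3. Proof of Theorem 2

**Lemma 3.** *Under $\nu_d$, $\sum_{i<j}(x_i-x_j)^{-2}=O_P(d^{3-c})$ for some $c=c(\beta)>0$.*

*Proof.* Fix $a\in(0,1)$ with $a+\beta>1$, and put $u_0=d^{-1/2}$. Let $f$ be odd, with $f(u)=u^{-1}\min(u/u_0,1)^a$ for $u>0$. The vector field $V_i=\sum_{j\ne i}f(x_i-x_j)$ is translation invariant and tangent to $\sum x_i=0$. Its product with the density vanishes on the walls and has integrable divergence. Integration by parts gives
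$$\mathbb E\Big[2\sum_u\Big(f'(u)+\beta\frac{f(u)}u\Big)+\beta\sum_{\text{triples}}\frac{F(g+h)-F(g)-F(h)}{gh(g+h)}\Big]=\beta\,\mathbb E\sum_uuf(u)\le\frac{\beta d^2}2 .$$
Here $u$ runs over the differences $x_i-x_j$ with $i<j$, the numbers $g,h$ are the two gaps of a triple, and $F(u)=u^2f(u)$.

Each triple term is nonnegative because $F(u)/u$ is nondecreasing. If $g+h\le u_0$, the term is at least $2ad$, by the inequality $1-w^a\ge a(1-w)$ on $[0,1]$. Let $N_3$ count these triples. Dividing by $d$,
$$2(a+\beta-1)\,\mathbb E\sum_{u<u_0}(u_0/u)^{2-a}+2a\beta\,\mathbb EN_3\le\frac{\beta d}2+2\,\mathbb E\sum_{u>u_0}(u_0/u)^2 .$$
Let $n_j$ be the number of points in $[ju_0,(j+1)u_0)$. Since $N_3\ge\sum\binom{n_j}3$,
$$\sum_{u>u_0}(u_0/u)^2\le C\sum n_j^2\le\tfrac12a\beta N_3+C'd .$$
Hence all three expectations are $O(d)$. It follows that $\sum_u(u_0/u)^2=O_P(d^{2/(2-a)})$, and $2/(2-a)<2$. ∎

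Passing to subsequences, assume that $d$ is constant or tends to infinity. We have $m\sim n/d\gtrsim n^{3/4}$ and $d^3/m\to\gamma^2$.

The points $y=(\ell_i-m)_i$ lie in a translate $\mathcal L$ of the root lattice in the hyperplane $\sum y_i=0$. The cells $y+\{\sum U_i(e_i-e_{i+1})\}$ tile this hyperplane and have volume $1$ for $dY_1\cdots dY_{d-1}$.

Let $\nu$ be the law of $Y=\sqrt{\theta m}\,x$ with $x\sim\nu_d$. Its density is $\varphi/Z$, where $\varphi(Y)=e^{-|Y|^2/m}\prod_{i<j}(Y_i-Y_j)^\beta$. Mehta's integral gives
$$Z=g_d\frac{(\pi m)^{d/2}(m/2)^D}{\sqrt{\pi md}},\qquad D=\frac{\theta d(d-1)}2,\qquad g_d=\prod_{j=1}^d\frac{\Gamma(j\theta)}{\Gamma(\theta)}.\tag{3.1}$$

Define
$$T=\sum_{i<j}(y_i-y_j)^{-2},\qquad F_3=\frac{\sum y_i^3}{3m^2},\qquad F_4=\frac{\sum y_i^4}{m^3},\qquad s^2=\frac{\theta^2\gamma^2}{24}.$$
By Lemma 3 and (2.4), under $\nu$,
$$T\Rightarrow0,\qquad F_4\Rightarrow12s^2,\qquad F_3\Rightarrow\mathcal N\sim N(0,s^2).\tag{3.2}$$

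**Step 1: three weights on $\mathcal L$.** The measure $M_{n,d}$ is proportional to $\psi(y)=I\prod v(m+y_i)/v(m)$.

Choose $n'\equiv n\pmod d$ with $m':=n'/d+\theta(d-1)/2=m/2+O(1)$. Centered partitions of $n'$ also lie in $\mathcal L$. Give them the weight
$$\psi_+(y)=I\prod_i\frac{\Gamma(m'+1)}{\Gamma(m'+y_i+1)}.$$
Repeating this with $n'\equiv-n\pmod d$ and composing with $y\mapsto(-y_d,\dots,-y_1)$ gives a third weight $\psi_-$ on $\mathcal L$. Each weight is zero at points that do not come from partitions.

Fix $A$. On $\{F_4\le A\}$ we have $\max|y_i|\lesssim m^{3/4}$ and $|y|^2/m^2\lesssim\sqrt{d/m}\to0$. The three weights have the same support there. Taylor's formula and $\sum y_i=0$ give, uniformly on this set,
$$\psi=Ie^{-|y|^2/m}e^{F_3-F_4/6+o(1)},\qquad\psi_\pm=Ie^{-|y|^2/m}e^{\pm2F_3-2F_4/3+o(1)}.\tag{3.3}$$

**Step 2: well-separated points.** Choose $\epsilon_n\to0$ with $\nu(4T>\epsilon_n)\to0$. For $A>12s^2$, let $G_A$ be the set of decreasing $y\in\mathcal L$ with $T\le\epsilon_n$, $F_4\le A$ and $|F_3|\le A$. On $G_A$, (2.1) gives $Ie^{-|y|^2/m}=(1+o(1))\varphi(y)$.

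If $y\in G_A$ and $y+u$ is in its cell, then
$$\log\varphi(y+u)=\log\varphi(y)+u\cdot\nabla\log\varphi(y)+O(T+d/m).$$
The identity $\sum_i\big(\sum_{j\neq i}(y_i-y_j)^{-1}\big)^2=2T$ shows that $|\nabla\log\varphi(y)|\to0$. So the linear term is a combination of the independent bounded variables $U_i$ whose coefficient vector tends to $0$ in $\ell^2$. Consequently $\int_{\rm cell}|\varphi/\varphi(y)-1|\to0$, uniformly on $G_A$.

The functions $F_3,F_4$ vary by $o(1)$ on such a cell. By (3.2) and (3.3),
$$\frac1Z\sum_{G_A}\psi\to\mathbb E\big[e^{\mathcal N-2s^2};|\mathcal N|\le A\big],\qquad\frac1Z\sum_{G_A}\psi_\pm\to\mathbb E\big[e^{2\mathcal N-8s^2};|\mathcal N|\le A\big].\tag{3.4}$$

**Step 3: the total mass of $\psi_\pm$.** Let $z_j=\sum_{|\lambda|=j}I(\lambda)/\prod\Gamma(\ell_i+1)$. By (2.2) and (2.3), $dz_{j-1}=jz_j$. A telescoping product gives $z_0=g_d$. Thus $z_j=g_dd^j/j!$.

Since $dm'=n'+D$, Stirling's formula and (3.1) give
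$$\frac1Z\sum_{\mathcal L}\psi_\pm=(1+o(1))\Big(1+\frac D{n'}\Big)^{n'}e^{-D}\to e^{-\theta^2\gamma^2/4}=\mathbb Ee^{2\mathcal N-8s^2}.$$
Comparing with (3.4), we get $\lim_{A\to\infty}\limsup_nZ^{-1}\sum_{G_A^c}\psi_\pm=0$.

For any fixed $A_0$, (3.3) gives $\psi\lesssim\psi_++\psi_-$ on $\{F_4\le A_0\}$. So the same conclusion holds for $\psi$ restricted to that set.

**Step 4: $Z^{-1}\sum_{F_4>A_0}\psi\to0$ for large $A_0$.** The function $\log v$ is concave, with second derivative at most $-c/m$ on $[0,2m]$. Hence $\psi\le n^{Cd^2}e^{-c\min(|y|^2/m,\,m)}$. There are at most $(n+1)^d$ partitions, $Z\ge c^d$, and $d^2\lesssim m^{2/3}$. So the points with $|y|>m^{0.9}$ contribute $o(Z)$.

For the other points, $\sum|y_i|^3\le|y|\,\|y\|_4^2$ gives
$$\psi\lesssim I\exp\big(-|y|^2/m+o(\|y\|_4^2/m)\big).$$
Translate all cells by the vector $\big((C_1+2)(\frac{d+1}2-i)\big)_i$. Let $Y$ be in the translated cell of $y$, and put $\Xi=\|Y\|_4/\sqrt m$. Then $I\le\prod(Y_i-Y_j)^\beta$ by (2.1). Hölder's inequality gives
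$$|y|^2/m\ge|Y|^2/m-Cd^{7/4}m^{-1/2}\,\Xi .$$
If $F_4(y)>A_0$, then $\Xi\ge(A_0m)^{1/4}-1$, and the last term is $o(\Xi^2)$. The remaining sum, divided by $Z$, is therefore at most
$$C\,\mathbb E_\nu\big[e^{o(\Xi^2)};\ \Xi\ge(A_0m)^{1/4}-1\big].$$
The variable $\Xi=\sqrt\theta\|x\|_4$ has median $O(m^{1/4})$ and Gaussian tails. So this tends to $0$ for large $A_0$.

**Conclusion.** By Steps 3 and 4, the complement of $G_A$ is negligible for $\psi$ as $n\to\infty$ and then $A\to\infty$. By Step 2, the likelihood ratio with respect to $\nu$ on the cells of $G_A$ is asymptotically $e^{F_3-s^2/2}$, in $L^1(\nu)$. The distance therefore tends to
$$\tfrac12\mathbb E\big|e^{\mathcal N-s^2/2}-1\big|=\operatorname{erf}\Big(\frac s{2\sqrt2}\Big)=\operatorname{erf}\Big(\frac{\beta\gamma}{16\sqrt3}\Big).\qquad∎$$

## 4. Reductions and Poissonization

If $d=o(n^{1/4})$, then
$$\sigma\sim\frac{\sqrt{\theta m}}{\sqrt2\,d^{1/6}},\qquad E=m+\sqrt{2\theta md}+O(d),\qquad d=o(\sigma).$$
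So Theorem 2 and (1.1) prove Theorem 1 along such sequences, including constant ones. By a subsequence argument, it remains to prove (1.2) for $d\ge n^{1/5}$.

Under the unconstrained Jack measure, the probability of having at least $2e\sqrt{\alpha n}$ rows tends to $0$ [F, Lemma 6.6]. Also, $c_{n,d}$ and $\sigma$ do not depend on $d$ once $d>2\sqrt{\alpha n}$. From now on we may therefore assume
$$n^{1/5}\le d\le6\sqrt{\alpha n}.\tag{4.1}$$
In this range
$$t\asymp E\asymp n/d\gtrsim\sqrt n,\qquad E-E_-\asymp\sqrt n,\qquad\sigma\asymp\sqrt n\,d^{-2/3}.\tag{4.2}$$

Let $\mathbb P(\lambda)\propto t^{2|\lambda|}I(\lambda)\prod v(\ell_i)$ on all partitions with at most $d$ rows, and let $\pi_j=\mathbb P(|\lambda|=j)$. Put
$$b_i=\theta t^2p_i^+,\qquad a_i=\theta\ell_i(\ell_i+\theta-1)p_i^-.$$
By (2.2), $\mathbb P(\lambda)b_i(\lambda)=\mathbb P(\lambda+e_i)a_i(\lambda+e_i)$. Write $D_iF=F(\lambda+e_i)-F(\lambda)$ for those $i$ with $b_i>0$. Then for any function $g$,
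$$\mathbb E[FZ_g]=-\mathbb E\sum_ib_ig(\ell_i+1)D_iF,\qquad Z_g:=\sum_i\big(b_ig(\ell_i+1)-a_ig(\ell_i)\big).\tag{4.3}$$

Let $\|\cdot\|$ be the $L^{2N}(\mathbb P)$ norm, for an arbitrary fixed integer $N$. For $Y$ of polynomial growth, take $F=Y^{N-1}\bar Y^N$ in (4.3). Since $|D_iF|\lesssim|D_iY|(|Y|+|D_iY|)^{2N-2}$, Hölder's inequality gives
$$\|Y\|\lesssim\|Y-Z_g\|+\Big\|\Big(\sum_ib_i|g(\ell_i+1)||D_iY|\Big)^{1/2}\Big\|+\big\|\max_i|D_iY|\big\|.\tag{4.4}$$

Define
$$A(z)=z(z+\theta-1)\prod_i\Big(1-\frac\theta{z-\ell_i}\Big),\qquad B(z)=t^2\prod_i\Big(1+\frac\theta{z-\ell_i-1}\Big)=t^2+\sum_i\frac{b_i}{z-\ell_i-1}.$$
Partial fractions give, with $g(u)=1/(z-u)$,
$$A+B=(z+\theta-1)(z-\theta d)+t^2-\theta|\lambda|+Z_g.\tag{4.5}$$
Multiplying the two products gives
$$AB=t^2z(z+\theta-1)\prod_i\Big(1+\frac{\theta(1-\theta)}{(z-\ell_i)(z-\ell_i-1)}\Big).\tag{4.6}$$
With $w=z-\ell_i$,
$$D_iA=\frac{-\theta A}{(w-1)(w-\theta)},\qquad D_iB=\frac{\theta B}{(w-2)(w-1+\theta)}.\tag{4.7}$$

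Let $S=\sum a_i$. It is minus the coefficient of $1/z$ in $A$, so (4.7) gives $D_iS=\theta(2\ell_i+2\theta-\theta d)$. Summing from the empty partition,
$$S=\theta\sum_i\lambda_i\big(\lambda_i-1+\theta(d+2-2i)\big)\ge\theta\big(|\lambda|^2/d-|\lambda|\big).\tag{4.8}$$
Let $\mathcal U$ be the Markov kernel that adds a box to row $i$ with probability $p_i^+/d$. Detailed balance gives
$$\pi_{j-1}M_{j-1,d}\,\mathcal U=\frac S{\theta dt^2}\,\pi_jM_{j,d}.\tag{4.9}$$

**Lemma 4.** *We have $\mathbb E\exp\big(\big||\lambda|-n\big|/\sqrt n\big)\lesssim1$ and $\pi_n\gtrsim1/n$.*

*Proof.* **The mean.** For the moment let $t$ be any parameter within a factor $2$ of its chosen value. Put $k_0=t-\theta d/2$ and $c=t^2-\theta\mathbb E|\lambda|$. We claim that
$$c=(k_0)_+^2+O(d).\tag{4.10}$$
For $x\ge x_0:=\theta+1$, let $\bar A=\mathbb EA(-x)$ and $\bar B=\mathbb EB(-x)$. Both are positive. By (4.3) and (4.5),
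$$\bar A+\bar B=(x+1-\theta)(x+\theta d)+c.$$
Let $\omega=\min(1/x,d/x^2)$, so that $\sum(x+\ell_i)^{-2}\lesssim\omega$. We show that
$$\bar A\bar B=t^2x(x+1-\theta)e^{O(\omega)}.$$

The lower bound follows from (4.6) and Cauchy–Schwarz. For the upper bound, bias $\mathbb P$ by $A(-x)$ and then add one box to every row. Relative to $\mathbb P$, the resulting law has the one-body factors
$$\ell_i(\ell_i+\theta-1)\Big(1+\frac\theta{x+\ell_i-1}\Big)\mathbf 1_{\lambda_i\ge1},$$
which are nondecreasing. Since $B(-x)$ increases with $\lambda$, (H) gives $\bar A\bar B\le\mathbb E[A_\lambda(-x)B_{\lambda+(1^d)}(-x)]$. In this product the two factors belonging to row $i$ multiply to $1+O((x+\ell_i)^{-2})$. This gives the upper bound.

With $\tilde x=x+(1-\theta)/2$, the formulas for the sum and the product give
$$\big(\sqrt{\bar A}-\sqrt{\bar B}\big)^2=\tilde x^2-2k_0\tilde x+c+O\big(d+t\min(1,d/x)\big).$$
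The error is always $O(t)$. It is $O(d)$ if $t\le\theta d$ or $\tilde x\ge k_0/2$. Taking $\tilde x=\max(k_0,\tilde x_0)$ proves the lower bound in (4.10).

For the upper bound, first suppose that $\bar A\ge\bar B$ at $x_0$. Then $c\le2\bar A(x_0)\lesssim d$, because $\prod(1+\frac\theta{x+\ell_i})\le1+\theta d/x$.

Otherwise $\bar A=\bar B$ at some $x>x_0$, since $\bar A\to\infty$ and $\bar B\le t^2$. At that point $c$ equals $2k_0\tilde x-\tilde x^2\le(k_0)_+^2$ up to the error term. This suffices unless $t>\theta d$ and $\tilde x<k_0/2$. In that case $c\le\frac34k_0^2+O(t)\le k_0^2$. This proves (4.10).

**Concentration.** The function $t\mapsto(t^2-(t-\theta d/2)_+^2)/\theta$ is $d$-Lipschitz and equals $n$ at the chosen $t$. So for $|u|\le1$,
$$\log\mathbb Ee^{u|\lambda|}=\int_0^u\mathbb E_{te^{w/2}}|\lambda|\,dw=un+O(|u|d+u^2n).$$
Take $u=\pm n^{-1/2}$.

**The point probability.** Let $S_j$ be the mean of $S$ under $M_{j,d}$, for $n/2\le j\le2n$. By (4.9), $S_j=\theta dt^2\pi_{j-1}/\pi_j$, and $M_{j-1,d}\,\mathcal U$ is $M_{j,d}$ biased by $S$. Biasing by $S$ increases the mean of $S$. By (2.3), one step of $\mathcal U$ increases $S$ on average by $\theta(2|\lambda|/d+\theta d)$. Thus $S_j\le S_{j-1}+O(t)$.

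By (4.8), $S_{j-1}\gtrsim nt$, so $S_j/S_{j-1}\le1+C/n$. The second differences of $\log\pi_j$ are therefore at least $-C/n$.

By concentration, some $j=n+O(\sqrt n)$ has $\pi_j\gtrsim n^{-1/2}$. Then $\pi_n\ge\pi_n\pi_{2j-n}\gtrsim\pi_j^2\gtrsim1/n$. ∎

## 5. The local law at the edge

Put $X=n^{1/1000}$ and $\chi=X^{1/100}$. By (4.1) and (4.2),
$$\sigma\gtrsim X^{160},\qquad\sigma^2/t\lesssim X^{-60},\qquad\sigma/\sqrt n\lesssim X^{-130}.\tag{5.1}$$
Consider $z=x+\mathrm i\eta$ with $x\ge E-\sigma X^{10}$ and $\sigma X^{-10}\le\eta\le\sigma X^{10}$. Put $Q=z^2-\theta dz+k^2$, and define
$$q=\frac Q{z^2}=\frac{2t}z+\frac{(z-E)(z-E_-)}{z^2},\qquad\delta_0^2=q^2-\frac{4t^2}{z^2}=\frac{(z-E)(z-E_-)(Q+2tz)}{z^4}.$$
The factor $Q+2tz$ equals $(z+k)^2$ or $z(z-E+4t)$, according to the two cases in the definition of $t$. So we can take $\delta_0$ to be the principal root $\sqrt{z-E}$ times a factor of argument $o(1)$.

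Set $\rho=|\delta_0|$ and $\iota=|\operatorname{Im}\delta_0|+\eta/x$. Then
$$\operatorname{Re}q\asymp1,\quad\operatorname{Re}(q+\delta_0)\asymp1,\quad|\operatorname{Im}q|\lesssim\frac\eta x,\quad\rho\asymp\frac{\sqrt{|z-E|(x-E_-)}}x,\quad\iota\lesssim\rho\lesssim1 .$$
Define the random quantities $\hat A=A/z^2$, $\hat B=B/z^2$, and
$$p=\hat A+\hat B-q,\qquad\delta=\hat A-\hat B,\qquad\Lambda=|p|+\min_\pm|\delta\pm\delta_0|,\qquad\varepsilon=\sum_i|z-\ell_i|^{-2}.$$

**Lemma 5.** *We always have $\eta\varepsilon\lesssim\min(1,\Lambda+\iota)$. If $\rho\eta\ge\log n$, then*
$$\|\Lambda\|\lesssim\frac1\eta\sqrt{\frac\iota\rho}+\frac1{\rho\eta^2}\lesssim\frac1\eta .$$

*Proof.* One of $2\hat A,2\hat B$ is within $\Lambda$ of $q+\delta_0$, and the other is within $\Lambda$ of $q-\delta_0$. Hence
$$|\hat A|+|\hat B|\lesssim1+\Lambda,\qquad|\operatorname{Im}B|\lesssim x^2(\Lambda+\iota).\tag{5.2}$$

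Up to $O(\eta/x)$, the argument of $\hat A$ is the total angle subtended at $z$ by the disjoint intervals $(\ell_i,\ell_i+\theta)$. The same holds for $-\arg\hat B$ and the intervals $(\ell_i+1-\theta,\ell_i+1)$. Both angles lie in $(0,\pi)$ and are comparable to $\eta\varepsilon$. If $\Lambda+\iota$ is small, then whichever of $2\hat A,2\hat B$ is near $q+\delta_0$ has argument $O(\Lambda+\iota)$. This proves the first assertion.

By (4.6),
$$\delta^2=(q+p)^2-4\hat A\hat B=\delta_0^2+O(|p|+|p|^2+\varepsilon+1/x).$$
The larger of $|\delta\pm\delta_0|$ is at least $\rho$. If $|p|>1$, the same equation gives $\Lambda\lesssim|p|$. Since $1/x\le\iota/\eta$, in all cases
$$\rho\Lambda\lesssim|p|+(\Lambda+\iota)/\eta.\tag{5.3}$$

Apply (4.4) to $Y=p$ and $g(u)=z^{-2}(z-u)^{-1}$. By (4.5) and Lemma 4, $\|p-Z_g\|\lesssim1/x$. By (4.7), (5.2) and $\rho\eta\ge1$,
$$|D_ip|\lesssim\frac{|\delta|+(1+\Lambda)/\eta}{|z-\ell_i|^2}\lesssim\frac{\rho+\Lambda}{|z-\ell_i|^2}.$$
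Since $\sum b_i|z-\ell_i-1|^{-2}=|\operatorname{Im}B|/\eta$, it follows that
$$\sum_ib_i|g(\ell_i+1)||D_ip|\lesssim\eta^{-2}(\rho+\Lambda)(\Lambda+\iota).$$
Combining these bounds with (5.3),
$$\rho\|\Lambda\|\lesssim\frac{\|\Lambda\|+\iota}\eta+\frac{\sqrt{(\rho+\|\Lambda\|)(\|\Lambda\|+\iota)}}\eta+\frac{\rho+\|\Lambda\|}{\eta^2}.$$
As $\rho\eta\to\infty$, the terms linear in $\|\Lambda\|$ can be absorbed on the left. This leaves
$$\rho\|\Lambda\|\lesssim\eta^{-1}\big(\sqrt{\rho\|\Lambda\|}+\sqrt{\rho\iota}\big)+\rho\eta^{-2},$$
which gives the claim. ∎

Introduce edge coordinates:
$$\xi_i=\frac{\ell_i-E}\sigma,\qquad\kappa=\frac\sigma\theta\log\frac Et,\qquad G(\zeta)=\sum_i\frac1{\zeta-\xi_i}-\kappa .$$
Note that $\xi_i=(\lambda_i-c_{n,d})/\sigma+o(1)$ for fixed $i$. Call $\lambda$ *good* if the following hold.

* **(G1)** $\xi_1\le X/2$.
* **(G2)** $|G(\zeta)+\sqrt\zeta|\le\chi/\operatorname{Im}\zeta$ whenever $\operatorname{Im}\zeta>0$, $|\zeta|\le X^{10}$ and $\operatorname{Im}\zeta\cdot\operatorname{Im}\sqrt\zeta\ge\chi^2$.
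* **(G3)** $\sum_{i:|\xi_i|\le3X}p_i^+\le X^2$.

**Proposition 6.** *For every $C$, $\mathbb P(\lambda\text{ is good})\ge1-O(n^{-C})$.*

*Proof.* We use Markov's inequality with $N$ arbitrarily large.

(G1). Take $\eta=\sigma$ and $x\ge E+\sigma X/2$. Then $|\operatorname{Im}\delta_0|\lesssim\rho\sigma/(x-E)$. The function $\sqrt{(x-E)(x-E_-)}/x$ increases in $x$, and its quotient by $x-E$ decreases. Evaluating both at $E+\sigma X/2$ gives $\sigma\rho\gtrsim X^{1/2}$ and $\sigma\iota\lesssim X^{-1/2}$.

Lemma 5 now gives $\|\sigma^2\varepsilon\|\lesssim X^{-1/2}$. A particle within distance $\sigma$ of $x$ would force $\sigma^2\varepsilon\ge\frac12$. Take a union bound over integers $x\le3n$. Larger positions are excluded by $\ell_1\le|\lambda|+\theta d$ and Lemma 4.

(G2). Take $z=E+\sigma\zeta$. Then $\rho\asymp\sqrt{|\zeta|}/\sigma$ and $\rho\eta\gtrsim\chi^2$. With the required probability, $\Lambda\le\chi^{1/2}/\eta$, and hence $\eta\varepsilon\lesssim\rho=o(1)$. The product formulas for $A$ and $B$ give
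$$\log\frac{\hat B}{\hat A}=\frac{2\theta}\sigma G(\zeta)+O\Big(\varepsilon+\frac{\sigma|\zeta|}t\Big).$$
This is the principal logarithm, since the right side has imaginary part $o(1)$. On the other hand, by the definitions of $\Lambda$ and $\sigma$,
$$\log\frac{\hat B}{\hat A}=\pm\frac{2\delta_0}q+O(\Lambda+\rho^2),\qquad\frac{\delta_0}q=\frac{\theta\sqrt\zeta}\sigma\Big(1+O\Big(\frac{\sigma|\zeta|}{\sqrt n}\Big)\Big).$$
By (5.1), $G(\zeta)=\pm\sqrt\zeta+O(\chi^{1/2}/\operatorname{Im}\zeta)$. The sign is minus, because $\operatorname{Im}G<0$ and $\operatorname{Im}\sqrt\zeta\ge\chi^2/\operatorname{Im}\zeta$. Since $G'$ is polynomially bounded on the domain, a union bound over a polynomial net gives (G2).

(G3). At $z=E+\mathrm i\sigma X$, the bound on $\Lambda$ and (5.2) give $|\operatorname{Im}B|\lesssim t^2\sqrt X/\sigma$. Therefore $\sum_{|\xi_i|\le3X}b_i\lesssim\sigma X|\operatorname{Im}B|\lesssim X^{3/2}t^2$. ∎

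## 6. Comparing conditional laws

Put $K=\lfloor X^{3/2}\rfloor$, $J=\lfloor X^{12}\rfloor$ and $\gamma_j=(3\pi j/2)^{2/3}$. These do not depend on $d$, and $2X<\gamma_K<\gamma_{K+1}<2.9X$ for large $n$. Define
$$h=-\kappa-\sum_{j>J}\xi_j^{-1}.$$

**Lemma 7.** *There is a real number $h_*=O(X^4)$, depending only on $n$, such that every good $\lambda$ satisfies*
$$\xi_j=-\gamma_j+O(\chi^2\gamma_j^{-1/2})\quad(K\le j\le J),\qquad\sum_{j>J}\xi_j^{-2}\lesssim X^{-4},\qquad h=h_*+O(X^{-3/2}).$$

*Proof.* We use Pleijel's contour argument. Let $\Psi(\zeta)=\sum\log(\zeta-\xi_i)-\kappa\zeta$, so that $\Psi'=G$. For real $u$ and $\eta>0$,
$$\arg(u+\mathrm i\eta)=\pi\mathbf 1_{u\le0}+\frac{\eta u}{u^2+\eta^2}+O\Big(\frac{\eta^2}{u^2+\eta^2}\Big).$$
Hence, for $\zeta=x+\mathrm i\eta$,
$$\operatorname{Im}\Psi(\zeta)=\pi\,\#\{\xi_i\ge x\}+\eta\operatorname{Re}G(\zeta)+O(\eta|\operatorname{Im}G(\zeta)|).$$
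For $\eta\le|x|$, Taylor's formula gives
$$\operatorname{Im}\tfrac23\zeta^{3/2}=-\tfrac23(-x)_+^{3/2}+\eta\operatorname{Re}\sqrt\zeta+O(\eta^2|x|^{-1/2}).$$

Let $X\le y\le X^9$. Integrate $G+\sqrt\zeta$ along the polygonal path with vertices
$$y+2\mathrm i\chi y^{1/4},\qquad y+\mathrm iy,\qquad-y+\mathrm iy,\qquad-y+\mathrm i\chi^2y^{-1/2}.$$
This path lies in the domain of (G2), so the integral is $O(\chi\log X)$. At both endpoints, the two error terms above and $\eta\operatorname{Re}(G+\sqrt\zeta)$ are $O(\chi^2)$. By (G1), no $\xi_i$ is at least $y$. Thus
$$\#\{\xi_i\ge-y\}=\tfrac2{3\pi}y^{3/2}+O(\chi^2),$$
which gives the first claim.

The second claim follows from $\sum_{j>J}\xi_j^{-2}\lesssim X^{-8}|\operatorname{Im}G(\mathrm iX^8)|$.

For the third, let $\zeta_0=\mathrm iX^2$. By the second claim,
$$h=G(\zeta_0)-\sum_{j\le J}\frac1{\zeta_0-\xi_j}+O(X^{-2}).$$
Replace $G(\zeta_0)$ by $-\sqrt{\zeta_0}$ and each $\xi_j$ by $-\gamma_j$. The error is at most a constant times
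$$\chi X^{-2}+KX^{-3}+\sum_{j>K}\frac{\chi^2\gamma_j^{-1/2}}{X^4+\gamma_j^2}\lesssim X^{-3/2}.$$
Let $h_*$ be the real part of the resulting expression. Then $|h_*|\le X+\sum_{j\le J}\gamma_j^{-1}\lesssim X^4$. ∎

Call $(\xi_j)_{j>K}$ the *exterior* and $(\xi_i)_{i\le K}$ the *interior*. Given the exterior $\xi$ of a good partition, let $\nu^\xi$ be the law on $\{X>x_1>\dots>x_K>\xi_{K+1}\}$ with density proportional to
$$\varphi^\xi(x)=\prod_{i<j\le K}(x_i-x_j)^\beta\prod_{i\le K}\Big[e^{\beta hx_i}\prod_{K<j\le J}(x_i-\xi_j)^\beta\Big].$$

**Lemma 8.** *Let $\xi,\xi'$ be exteriors of good partitions, for the same $n$ and possibly different $d$. Put $\tau=X^{-1/4}$. For large $n$, $\nu^\xi$ is stochastically dominated by the translate of $\nu^{\xi'}$ by $(\tau,\dots,\tau)$.*

*Proof.* By Lemma 7, $\xi_j'+\tau\ge\xi_j+\tau/2$ for $K<j\le J$. The one-body supports are $(\xi_{K+1},X)$ and $(\xi'_{K+1}+\tau,X+\tau)$, and both endpoints of the second are larger.

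On the intersection of the supports, the logarithmic derivative of the ratio of the one-body weights is
$$\beta(h'-h)+\beta\sum_{K<j\le J}\Big(\frac1{x-\tau-\xi_j'}-\frac1{x-\xi_j}\Big).$$
Every term of the sum is positive. The terms with $j\le2K$ contribute at least $cK\tau X^{-2}\asymp X^{-3/4}$, while $|h'-h|\lesssim X^{-3/2}$. So the ratio is increasing, and (H) applies. ∎

To an interior we attach the cell of points
$$x_i=\xi_i+\sigma^{-1}\big((C_1+1)(K+1-i)+u_i\big),\qquad u\in[0,1)^K.$$
These cells are disjoint, and $|x_i-\xi_i|=o(\tau)$. Given the exterior, let $\mathcal I$ be the set of compatible interiors whose cell lies in $\{x_1<X\}$. It contains every compatible interior with $\xi_1\le X/2$.

**Lemma 9.** *Fix the exterior $\xi$ of a good partition. Sample the interior from $\mathbb P(\,\cdot\mid\xi,\mathcal I)$, and then a uniform point $x$ of its cell. The law of $x$ is within $o(1)$ of $\nu^\xi$ in total variation, uniformly in $\xi$.*

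*Proof.* The conditional weight of an interior is
$$\prod_{i\le K,\ i<j\le J}W(\ell_i-\ell_j)\ \prod_{i\le K}\Big[t^{2\ell_i}v(\ell_i)\prod_{j>J}W(\ell_i-\ell_j)\Big].$$
On $\mathcal I$ we have $|\xi_i|\le3X$. Stirling's formula gives
$$\log\big(t^{2\ell_i}v(\ell_i)\big)=\text{const}-\beta\kappa\xi_i+O(\sigma^2X^2/t).$$
By (2.1) and Lemma 7, each bracket is therefore a constant times $\exp(\beta h\xi_i+O(X^{-2}))$. Note that $KX^{-2}\to0$ and $|h|K^2/\sigma\to0$.

Passing from an interior to a point of its cell increases each distance in the first product by at least $C_1$ lattice units. By (2.1), after a common normalization, the weight is at most $(1+o(1))\varphi^\xi(x)$ throughout the cell.

Let $\Omega$ be the set where all gaps of $(X,x_1,\dots,x_K,\xi_{K+1})$ are at least $X^{-15}$. It is covered by the cells of $\mathcal I$. On $\Omega$, each of the at most $KJ$ factors $W$ is approximated with relative error $O(KX^{15}/\sigma)$. Since $K^2JX^{15}/\sigma\to0$, the weight equals $(1+o(1))\varphi^\xi(x)$ on $\Omega$. It therefore suffices to show that $\nu^\xi(\Omega)\to1$.

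Let $x^*$ be the equally spaced configuration in $(\xi_{K+1},X)$, and let $\epsilon=X^{-14}$. The map $x\mapsto(1-\epsilon)x+\epsilon x^*$ sends the support of $\nu^\xi$ into $\Omega$. It multiplies each distance in $\varphi^\xi$ by at least $1-\epsilon$. Changing variables,
$$\nu^\xi(\Omega)\ge(1-\epsilon)^{K+\beta KJ}e^{-C\epsilon KX|h|}\to1.\qquad∎$$

## 7. Proof of Theorem 1

Resampling the interior changes $|\lambda|$, so we first spread the size over a short window. Put $L=\lceil\sigma X^3\rceil$ and $\mu_d=\mathbb P(\,\cdot\mid n\le|\lambda|\le n+L)$.

**Lemma 10.** *We have $\pi_j=(1+o(1))\pi_n$ uniformly for $n\le j\le n+L$. The measures $\mu_d$ and $M_{n,d}$ can be coupled so that their first $r$ rows differ by $o_P(\sigma)$.*

*Proof.* Apply (4.4) with $g=1$ and $Y=Z_g=\theta dt^2-S$. We have $|D_iS|\lesssim\ell_1+d$. Also $\|\ell_1\|\lesssim t$, by Proposition 6 and Lemma 4. Hence
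$$\Big\|\frac S{\theta dt^2}-1\Big\|\lesssim(dt)^{-1/2}\asymp n^{-1/2}.$$
By (4.9), for large $n$,
$$\big\|\pi_{j-1}M_{j-1,d}\,\mathcal U-\pi_jM_{j,d}\big\|_{\ell^1}\le Xn^{-1/2}\pi_j+n^{-10}.$$
The same bound holds for $|\pi_{j-1}-\pi_j|$. Now $\pi_n\gtrsim1/n$, and $LXn^{-1/2}=O(X^{-100})$ by (5.1). Iterating, we get for $0\le j\le L$
$$\pi_{n+j}=\pi_n\big(1+O(X^{-100})\big),\qquad d_{TV}\big(M_{n,d}\,\mathcal U^j,M_{n+j,d}\big)=O(X^{-100}).$$

Run the chain $\mathcal U$ from $M_{n,d}$. By these bounds and Proposition 6, its state at each time $j\le L$ is good with probability $1-O(X^{-100})$. From a good state, (G3) and Lemma 7 show that the next box enters the first $r$ rows with probability at most $X^2/d$. The expected number of boxes added to these rows is thus $O\big(L(X^2/d+X^{-100})\big)=o(\sigma)$.

Since $\mu_d$ is a mixture of the measures $M_{n+j,d}$, this gives the coupling. ∎

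Under $\mu_d$, the partition is good with probability $1-o(1)$, by Proposition 6 and Lemma 4. Replacing its interior by any element of $\mathcal I$ changes $|\lambda|$ by at most $4\sigma XK=o(L)$. By Lemma 10, $|\lambda|$ is asymptotically uniform on the window. So with probability $1-o(1)$, every such replacement keeps $|\lambda|$ in the window.

For such exteriors, $\mu_d(\,\cdot\mid\xi,\mathcal I)=\mathbb P(\,\cdot\mid\xi,\mathcal I)$. By Lemma 9, the law of the interior under $\mu_d$ is therefore a mixture of laws $\nu^\xi$ over exteriors of good partitions, up to a displacement $o(\tau)$ and an error $o(1)$ in total variation.

Let $d$ and $d'$ both satisfy (4.1). Lemma 8 gives, for all $s_1,\dots,s_r$,
$$\mu_d\big(\xi_i\le s_i\text{ for }i\le r\big)\ge\mu_{d'}\big(\xi_i\le s_i-2\tau\text{ for }i\le r\big)-o(1),$$
and the same holds with $d$ and $d'$ exchanged.

Take $d'=\lceil n^{1/5}\rceil$. We showed at the start of Section 4 that (1.2) holds under $M_{n,d'}$. By Lemma 10 it holds under $\mu_{d'}$. Since $\tau\to0$, the two inequalities transfer it to $\mu_d$. Lemma 10 then gives (1.2) under $M_{n,d}$. ∎

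## References

* [AH] A. Aggarwal, J. Huang, Edge statistics for lozenge tilings of polygons, II: Airy line ensemble, *Forum Math. Pi* 13 (2025).
* [B] F. Bornemann, A Stirling-type formula for the distribution of the length of longest increasing subsequences, arXiv:2206.09411.
* [BDJ] J. Baik, P. Deift, K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, *J. Amer. Math. Soc.* 12 (1999).
* [BEY] P. Bourgade, L. Erdős, H.-T. Yau, Edge universality of beta ensembles, *Comm. Math. Phys.* 332 (2014).
* [BGG] A. Borodin, V. Gorin, A. Guionnet, Gaussian asymptotics of discrete β-ensembles, *Publ. Math. IHÉS* 125 (2017).
* [BMP] P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for β-ensembles, *Comm. Math. Phys.* 390 (2022).
* [BOO] A. Borodin, A. Okounkov, G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, *J. Amer. Math. Soc.* 13 (2000).
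* [BR] J. Baik, E. Rains, The asymptotics of monotone subsequences of involutions, *Duke Math. J.* 109 (2001).
* [C] S. Chatterjee, Stein's method for concentration inequalities, *Probab. Theory Related Fields* 138 (2007).
* [DE] I. Dumitriu, A. Edelman, Global spectrum fluctuations for the β-Hermite and β-Laguerre ensembles via matrix models, *J. Math. Phys.* 47 (2006).
* [F] J. Fulman, Stein's method, Jack measure, and the Metropolis algorithm, *J. Combin. Theory Ser. A* 108 (2004).
* [GH] A. Guionnet, J. Huang, Rigidity and edge universality of discrete β-ensembles, *Comm. Pure Appl. Math.* 72 (2019), arXiv:1705.05527.
* [H] R. Holley, Remarks on the FKG inequalities, *Comm. Math. Phys.* 36 (1974).
* [HXX] J. Huang, S. Xu, Y. Xu, Dynamical edge universality and the Airy$_\beta$ line ensemble, arXiv:2611.25364.
* [J1] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).
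* [J2] K. Johansson, Discrete orthogonal polynomial ensembles and the Plancherel measure, *Ann. of Math.* 153 (2001).
* [M] S. Matsumoto, Jack deformations of Plancherel measures and traceless Gaussian random matrices, *Electron. J. Combin.* 15 (2008), R149, arXiv:0810.5619.
* [O] A. Okounkov, Random matrices and random permutations, *Int. Math. Res. Not.* (2000).
* [P] C. Preston, A generalization of the FKG inequalities, *Comm. Math. Phys.* 36 (1974).
* [RR] M. Rácz, J. Richey, A smooth transition from Wishart to GOE, *J. Theoret. Probab.* 32 (2019).
* [RRV] J. Ramírez, B. Rider, B. Virág, Beta ensembles, stochastic Airy spectrum, and a diffusion, *J. Amer. Math. Soc.* 24 (2011).
* [S] P. Śniady, Permutations without long decreasing subsequences and random matrices, *Electron. J. Combin.* 14 (2007), R11.
* [X] J. Xu, Airy limit for the Jack process and topological expansion, arXiv:2609.03532.
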